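\documentclass[12pt]{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\cutmim}{\mathrm{cutmim}}
\newcommand{\mimw}{\mathrm{mimw}}

\begin{document}

\title{A short proof of the mim-width dichotomy for $(rP_1,\overline{K_{s,t}+P_1})$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mim-width is a graph width parameter whose boundedness, given a suitable decomposition, makes many $\mathsf{NP}$-hard problems tractable. In [Munaro and Yang, On algorithmic applications of sim-width and mim-width of $(H_1,H_2)$-free graphs, \textit{Theoretical Computer Science}, 955:113825, 2023], it is determined for which $r\geq 3$ and $s,t\geq 2$ the $(rP_1,\overline{K_{s,t}+P_1})$-free graphs have bounded mim-width. We give a short, self-contained proof of this dichotomy. One argument covers all the bounded cases: the edges that join vertices of large degree and lie in at most four triangles form disjoint paths and cycles, and it suffices to list the vertices along these. The resulting branch decomposition is linear, is found in quadratic time, and satisfies a smaller bound than the original one.
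\end{abstract}

{\small\textbf{\textit{Keywords---}} Mim-width, linear mim-width, hereditary graph class, Ramsey number}

\section{Introduction}

Width parameters explain why many hard graph problems become easy on restricted inputs. This paper concerns mim-width, which was introduced by Vatshelle~\cite{Vat12}. A \textit{branch decomposition} $(T,\delta)$ of a graph $G$ consists of a tree $T$ of maximum degree at most~$3$ and a bijection $\delta$ from $V(G)$ to the set of leaves of $T$. Deleting an edge of $T$ splits the leaves, and hence $V(G)$, into two sets $A$ and $\overline{A}$, and we call $(A,\overline{A})$ a \textit{cut} of $(T,\delta)$. Write $\cutmim_G(A,\overline{A})$ for the largest size of an induced matching in the bipartite graph formed by the edges of $G$ between $A$ and $\overline{A}$. The \textit{mim-width} of $(T,\delta)$ is the maximum of this quantity over its cuts, and $\mimw(G)$ is the least mim-width of a branch decomposition of $G$.

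The mim-width of a class is \textit{bounded and quickly computable} if a branch decomposition of mim-width at most some constant can be found in polynomial time for each of its members. On such a class, \textsc{Independent Set}, \textsc{Dominating Set} and many other problems admit polynomial-time algorithms~\cite{BDJ23,BTV13}. With this motivation, Brettell et al.~\cite{BHMPP22} set out to classify the mim-width of classes defined by two forbidden induced subgraphs. One infinite family they left open was that of $(rP_1,\overline{K_{s,t}+P_1})$-free graphs. Munaro and Yang settled it as follows.

\begin{theorem}[Munaro and Yang~\cite{MY23}]\label{main}
For integers $r\geq 3$ and $s,t\geq 2$, the $(rP_1,\overline{K_{s,t}+P_1})$-free graphs have bounded mim-width exactly when
\begin{itemize}
\item $r=3$ and $\min\{s,t\}\leq 3$, or
\item $r=4$ and $\min\{s,t\}=2$.
\end{itemize}
Whenever it is bounded, their mim-width is quickly computable.
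\end{theorem}

Most of the work in their proof goes into boundedness, where $r=3$ and $r=4$ are treated separately. They fix an independent set of size two or three, use it to partition the vertices into four or eight classes, and bound the contribution of each pair of classes to a cut. This takes several kinds of estimate, and the decomposition depends on further case distinctions about the edges between classes. For unboundedness, they colour a wall in three ways, turn the colour classes into cliques, and apply two results of~\cite{BHMPP22}. We know of no other proof of Theorem~\ref{main}.

\subsection{Our Results}

We reprove Theorem~\ref{main} in full, assuming only Ramsey's theorem. The results of~\cite{MY23} on sim-width and on $K_r$-free graphs are independent of it and are not considered here.

Our proof of boundedness uses no partition of the vertex set and does not distinguish $r=3$ from $r=4$. Call an edge \textit{thin} if its endpoints have large degree but at most four common neighbours. A single counting argument shows both that each vertex is incident with at most two thin edges, and that every large induced matching across a cut contains a thin edge. It is then enough to order the vertices along the paths and cycles formed by the thin edges.

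This also improves the quantitative statements of~\cite{MY23}, which are given there for $t\geq 4$. In the table, $R$ denotes the Ramsey number, $n$ is the number of vertices, and the running times are for fixed $t$.
\begin{center}
\begin{tabular}{c|cc|cc}
$(r,s)$ & bound in \cite{MY23} & time & bound here & time\\ \hline
$(3,3)$ & $5R(3,t)+8t+46$ & $O(n^2)$ & $16t+38$ & $O(n^2)$\\
$(4,2)$ & $43R(4,t)+24t+214$ & $O(n^3)$ & $24R(3,t)+56$ & $O(n^2)$
\end{tabular}
\end{center}

Two ideas in the boundedness proof come from Munaro and Yang. They also build their decompositions around a subgraph of maximum degree at most~$2$, and they also use Ramsey's theorem to show that no vertex is adjacent to all endpoints of a large induced matching across a cut. The new idea is to select the subgraph by counting common neighbours, which removes the case analysis.

For unboundedness we keep their construction from walls. We only replace their three colourings with one formula, so that one verification suffices, and we estimate the mim-width directly. The estimate combines the usual row-and-column argument for grids (see~\cite{Vat12} for their mim-width) with the idea, due to Mengel~\cite{Men18} and extended in~\cite{BHMPP22}, of sorting the edges across a cut by colour.

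\section{Preliminaries}

All graphs are finite and simple, and $N(v)$ is the set of neighbours of a vertex $v$. Two vertex sets are \textit{anticomplete} if they are disjoint and no edge joins them. For disjoint $X,Y\subseteq V(G)$, the graph $G[X,Y]$ has vertex set $X\cup Y$ and contains just the edges of $G$ between $X$ and $Y$. A matching is \textit{induced} in a graph if no other edge of that graph joins two of its endpoints. A graph is \textit{$(H_1,H_2)$-free} if it contains neither $H_1$ nor $H_2$ as an induced subgraph.

The edgeless graph on $r$ vertices is $rP_1$. We abbreviate $\overline{K_{s,t}+P_1}$ to $H_{s,t}$. Thus a graph contains an induced $H_{s,t}$ if and only if some neighbourhood $N(v)$ contains anticomplete cliques of sizes $s$ and $t$.

The Ramsey number $R(a,b)$ is the least integer such that every graph with that many vertices has an independent set of size $a$ or a clique of size $b$. We have $R(2,b)=b$ and $R(a,2)=a$.

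An ordering $v_1,\dots,v_n$ of $V(G)$, with $n\geq 2$, defines a \textit{linear} branch decomposition: take a path on $n$ vertices and attach the leaf $\delta(v_i)$ to its $i$th vertex. In each cut of this decomposition, one side is a single vertex or an initial segment of the ordering. We also need the following standard fact.

\begin{observation}\label{balanced}
Every branch decomposition $(T,\delta)$ of a graph with $n\geq 2$ vertices has a cut with at least $n/3$ vertices on each side.
\end{observation}

\begin{proof}
Otherwise, direct each edge of $T$ towards the side with more than $2n/3$ leaves. Some vertex of $T$ has no outgoing edge, and it is not a leaf since $1\leq 2n/3$. Deleting it gives at most three components, each with fewer than $n/3$ leaves of $T$, which is impossible.
\end{proof}

\section{Mim-width of $(rP_1,\overline{K_{s,t}+P_1})$-free graphs}

For $r\geq 3$ and $2\leq s\leq t$, the cases listed in Theorem~\ref{main} are those with $r+s\leq 6$. We treat them in Section~\ref{bounded} and the minimal remaining cases in Section~\ref{unbounded}. Theorem~\ref{main} is deduced in Section~\ref{dichotomy}.

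\subsection{Boundedness results}\label{bounded}

\begin{theorem}\label{upper}
Fix $r\geq 3$ and $2\leq s\leq t$ with $r+s\leq 6$, and put $q=R(r-1,t)$ and $d=4q+9$. Every $(rP_1,H_{s,t})$-free graph $G$ with $n\geq 2$ vertices has a linear branch decomposition of mim-width at most $2(r-1)d+2$, which can be found in $O(n^2)$ time.
\end{theorem}

\begin{proof}
The forbidden graph $H_{s,t}$ and the condition $r+s\leq 6$ are used only in the first claim.

\begin{claim}\label{ramsey}
No neighbourhood $N(v)$ contains anticomplete sets of sizes $3$ and $q$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{ramsey}]
Suppose that $N(v)$ contains two such sets. Neither has an independent subset of size $r-1$, since a vertex of the other would extend it to one of size $r$. The pair $(r-1,s)$ is $(2,2)$, $(2,3)$ or $(3,2)$, so $R(r-1,s)\leq 3$. Hence the first set contains a clique of size $s$, and by the choice of $q$ the second contains a clique of size $t$. With $v$, these cliques induce $H_{s,t}$, a contradiction.
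\end{proof}

A vertex is \textit{sparse to} a set $X\subseteq V(G)$ if it has at most $q+2$ neighbours in $X$. The vertex itself may belong to $X$.

\begin{claim}\label{sparse}
If $v$ has at least $d$ neighbours in $X$, then at most two vertices of $N(v)$ are sparse to $X$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{sparse}]
Suppose that three vertices of $N(v)$ are sparse to $X$, and remove them and their neighbours from $N(v)\cap X$. At least $d-3(q+3)=q$ vertices remain. They form a set anticomplete to the three vertices, contrary to Claim~\ref{ramsey}.
\end{proof}

An edge is \textit{thin} if its endpoints both have degree at least $d$ and have at most four common neighbours.

\begin{claim}\label{degree}
Each vertex $v$ is incident with at most two thin edges, and these can be found in $O(dn)$ time from the adjacency matrix.
\end{claim}

\begin{proof}[Proof of Claim~\ref{degree}]
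We may assume that $v$ has degree at least $d$. Choose $X\subseteq N(v)$ of size $d$. If $uv$ is thin, then $u$ has at most $4\leq q+2$ neighbours in $X$, and so is sparse to $X$. By Claim~\ref{sparse}, at most two neighbours of $v$ are sparse to $X$. We find them in $O(dn)$ time, and test in $O(n)$ time whether their edges to $v$ are thin.
\end{proof}

\begin{claim}\label{matching}
For every $A\subseteq V(G)$, every induced matching $M$ of $G[A,\overline{A}]$ with more than $2(r-1)d$ edges contains a thin edge.
\end{claim}

\begin{proof}[Proof of Claim~\ref{matching}]
Let $X\subseteq A$ and $Y\subseteq\overline{A}$ be the sets of endpoints of $M$. The vertices of $X$ with fewer than $d$ neighbours in $X$ induce a subgraph of $G$ of maximum degree less than $d$. This subgraph is $d$-colourable and $rP_1$-free, so it has at most $(r-1)d$ vertices. The same holds for $Y$. Hence $M$ has an edge $xy$ such that $x\in X$ has at least $d$ neighbours in $X$, and $y\in Y$ has at least $d$ neighbours in $Y$.

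Every vertex $w$ of $G$ is sparse to $X$ or to $Y$. Indeed, suppose that $w$ has at least $q+3$ neighbours in each, and choose three of them in $X$. As $M$ is induced in $G[A,\overline{A}]$, each of the three has exactly one neighbour in $Y$. So at least $q$ vertices of $N(w)\cap Y$ are adjacent to none of them, contrary to Claim~\ref{ramsey}.

By Claim~\ref{sparse}, at most two neighbours of $x$ are sparse to $X$, and at most two neighbours of $y$ are sparse to $Y$. Therefore $x$ and $y$ have at most four common neighbours, and $xy$ is thin.
\end{proof}

Let $F$ be the graph on $V(G)$ formed by the thin edges. By Claim~\ref{degree}, we can compute $F$ in $O(n^2)$ time, and its components are paths, possibly trivial, and cycles. List the components one after another, each in its order along the path or cycle, and take the linear branch decomposition of this ordering. Each of its cuts $(A,\overline{A})$ splits at most one component of $F$ and is crossed by at most two thin edges. By Claim~\ref{matching}, deleting these from an induced matching of $G[A,\overline{A}]$ leaves at most $2(r-1)d$ edges. Hence $\cutmim_G(A,\overline{A})\leq 2(r-1)d+2$.
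\end{proof}

\subsection{Unboundedness results}\label{unbounded}

The \textit{wall} $W_n$ has vertex set $\{1,\dots,2n\}\times\{1,\dots,n\}$. Its edges join $(i,j)$ to $(i+1,j)$ and, when $i+j$ is even, to $(i,j+1)$, whenever these vertices exist. It is triangle-free and has maximum degree at most $3$. Its \textit{rows} are the $n$ sets $\{1,\dots,2n\}\times\{j\}$, and its \textit{strips} are the $n$ sets $\{2i-1,2i\}\times\{1,\dots,n\}$. Each row and each strip induces a connected subgraph on $2n$ vertices, and every row meets every strip.

\begin{theorem}\label{lower}
For each $k\in\{2,3,4\}$, the $((k+1)P_1,H_{6-k,6-k})$-free graphs have unbounded mim-width.
\end{theorem}

\begin{proof}
Give the vertex $(i,j)$ of $W_n$ the colour $i+\lfloor k/2\rfloor j$ modulo $k$. The colours of the right, left and vertical neighbours of a vertex, where they exist, exceed its own colour modulo $k$ by
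\[
(1,1,1)\ \text{ if } k=2,\qquad (1,2,1)\text{ or }(1,2,2)\ \text{ if } k=3,\qquad (1,3,2)\ \text{ if } k=4.
\]
So the colouring is proper, and no vertex of $W_n$ has more than $5-k$ neighbours of one colour. Obtain $G_n$ from $W_n$ by turning each colour class into a clique. Being covered by $k$ cliques, $G_n$ is $(k+1)P_1$-free. The next two claims complete the proof.

\begin{claim}\label{free}
$G_n$ is $H_{6-k,6-k}$-free.
\end{claim}

\begin{proof}[Proof of Claim~\ref{free}]
Suppose that the neighbourhood of $v$ in $G_n$ contains two anticomplete cliques of size $6-k$. The colour class of $v$ is a clique, so it is disjoint from one of them, say $S$. All edges from $v$ to $S$ then belong to $W_n$. As $W_n$ is triangle-free, no edge within $S$ belongs to $W_n$, and so $S$ is monochromatic. Thus $v$ has $6-k$ neighbours of one colour in $W_n$, a contradiction.
\end{proof}

\begin{claim}\label{wide}
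$\mimw(G_n)\geq n/468$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{wide}]
Take any branch decomposition of $G_n$ and a cut $(A,\overline{A})$ as in Observation~\ref{balanced}. At least $n/3$ edges of $W_n$ cross this cut. This is clear if every row meets both sides. Otherwise some row lies within one side, say $A$, and so every strip meets $A$. At least $n/3$ strips also meet $\overline{A}$, because $|\overline{A}|\geq 2n^2/3$, and each of these contains a crossing edge of $W_n$.

There are at most $12$ ordered pairs of distinct colours. Hence there are monochromatic sets $X\subseteq A$ and $Y\subseteq\overline{A}$, of different colours, with at least $n/36$ edges between them. The graph $G_n[X,Y]$ equals $W_n[X,Y]$, so it has maximum degree at most $3$. In this graph, repeatedly select an edge $xy$ not yet marked, and mark all edges with an endpoint in $N(x)\cup N(y)$. Each step marks at most $1+4+8=13$ edges, so at least $n/468$ edges are selected. They form an induced matching of $G_n[X,Y]$, and hence of $G_n[A,\overline{A}]$.
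\end{proof}

As $n$ is arbitrary, Theorem~\ref{lower} follows.
\end{proof}

\subsection{Dichotomy}\label{dichotomy}

\begin{proof}[Proof of Theorem~\ref{main}]
By symmetry, let $s\leq t$. If $r+s\leq 6$, then Theorem~\ref{upper} gives boundedness and quick computability. If $r+s\geq 7$, put $k=\min\{r-1,4\}$. Then $k\in\{2,3,4\}$, $k+1\leq r$ and $6-k\leq s\leq t$. So every $((k+1)P_1,H_{6-k,6-k})$-free graph is $(rP_1,H_{s,t})$-free, and Theorem~\ref{lower} gives unboundedness.
\end{proof}

\section{Concluding remarks and open problems}

The decompositions in Theorem~\ref{upper} are linear. Theorem~\ref{main} therefore also holds for \textit{linear mim-width}, the variant in which only linear branch decompositions are allowed.

For $r=3$, the bound $16t+38$ cannot be replaced by one that is sublinear in $t$. Indeed, Mengel~\cite[Section~5]{Men18} constructed, for some constant $c>0$, infinitely many complements of bipartite graphs $G$ with $\mimw(G)\geq c|V(G)|$, and such a graph on $t$ vertices is trivially $(3P_1,H_{s,t})$-free. For $r=4$, our bound is of order $R(3,t)$. We do not know whether $(4P_1,H_{2,t})$-free graphs have mim-width $O(t)$.

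\end{document}
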